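\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Knot groups are fully residually perfect]{A short proof that non-trivial knot groups\\ are fully residually perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito, Motegi and Teragaito proved that any finite subset of the group of a non-trivial knot injects into the fundamental group of the $1/n$--Dehn filling for all large $n$. Thus such a group is fully residually a perfect, closed $3$--manifold group. They also determined the knots for which each non-trivial element survives all but finitely many fillings. We derive both results from the uniqueness of geodesics in non-positive curvature. One argument handles hyperbolic pieces, composing spaces, cable spaces and torus knot exteriors, and it is not restricted to the slopes $1/n$.
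\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathcal{P}$ be a class of groups. A group is \emph{fully residually} $\mathcal{P}$ if each of its finite subsets injects into some quotient belonging to $\mathcal{P}$. For a knot $K \subset S^3$ with exterior $E(K)$, Dehn filling supplies many quotients of $G(K) = \pi_1(E(K))$. Let $(\mu,\lambda)$ be a preferred meridian-longitude pair. For a slope $r = m/n \in \mathbb{Q}$ in lowest terms, put $\gamma_r = \mu^m\lambda^n$, and write
\[
p_r \colon G(K) \to G(K)/\ncl{\gamma_r} = \pi_1(K(r))
\]
for the epimorphism induced by $r$--Dehn filling.

If $K$ is hyperbolic, then a non-trivial element is killed by only finitely many $p_r$. This follows from the work of Groves--Manning \cite{GM} and Osin \cite{Osin}; see also \cite{IchiharaMT}. Ito, Motegi and Teragaito settled the case of arbitrary knots as follows.

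\begin{theorem}[{\cite[Theorem~1.3]{IMT}}]
\label{thm:prime}
For a non-trivial knot $K$, the set $\{ r \in \mathbb{Q} \mid p_r(g) = 1\}$ is finite for every $g \in G(K) - \{1\}$ if and only if $K$ is prime and not cabled.
\end{theorem}

Here and below, torus knots count as cabled knots.

\begin{theorem}[{\cite[Theorem~1.4]{IMT}}]
\label{thm:1/n}
For a non-trivial knot $K$ and a finite set $F \subset G(K) - \{1\}$, there is $N_F$ such that $1 \notin p_{1/n}(F)$ whenever $n \ge N_F$.
\end{theorem}

Apply Theorem~\ref{thm:1/n} to the elements $u^{-1}v$, where $u \ne v$ run over a given finite set. Since $H_1(K(1/n)) = 0$, one obtains the result in the title.

\begin{corollary}[\cite{IMT}]
The group of a non-trivial knot is fully residually $\mathcal{P}$, where $\mathcal{P}$ is the class of perfect fundamental groups of closed $3$--manifolds.
\end{corollary}

We deduce both theorems from a single statement. Define the \emph{size} of a slope by
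\[
\| m/n \| =
\begin{cases}
|m| + |n| & \text{if $K$ is prime and not cabled,}\\
|m - pqn| & \text{if $K$ is a $(p,q)$--cable, $q \ge 2$,}\\
|n| & \text{if $K$ is composite.}
\end{cases}
\]

\begin{theorem}
\label{thm:main}
Let $K$ be a non-trivial knot.
\begin{enumerate}
\item For each $g \in G(K) - \{1\}$ there is $N_g$ such that $p_r(g) \ne 1$ whenever $\|r\| \ge N_g$.
\item If $K$ is cabled or composite, then for each integer $N \ge 1$ there is $g \in G(K) - \{1\}$ such that $p_r(g) = 1$ whenever $1 \le \|r\| \le N$.
\end{enumerate}
\end{theorem}

From \cite{IMT} we keep the reduction to the outermost piece $X$ of $E(K)$ by means of Serre's normal form theorem. Our proof of (2) also extends their argument, which gives the case $N=1$.

The simplification lies in the study of $X$, which in \cite{IMT} takes four separate arguments. For hyperbolic $X$, elements are sorted by peripheral type, and the proof uses Thurston's hyperbolic Dehn surgery theorem, the boundary-reducibility results of \cite{CGLS}, and malnormality of cusp subgroups. Composing spaces and cable spaces each need a calculation with words, and torus knots are treated by small cancellation theory. Another route, indicated in \cite[Subsection~7.1]{IMT}, goes through Dehn filling of relatively hyperbolic groups and covers only prime, non-cabled knots.

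We use none of these. Either $X$ or its base orbifold is hyperbolic, and distinct geodesic loops which miss a cusp remain non-homotopic after a long filling of that cusp. Horoballs are convex, so a small enough cusp is missed by the loops of any given finite set \emph{and of all the other cusp subgroups}. The resulting injectivity statement, Proposition~\ref{prop:injective}, contains everything that the normal form theorem requires.

The filled cusp carries the metric of the Gromov--Thurston $2\pi$ theorem \cite[Theorem~9]{BH}, whose version with cone points is also standard; see \cite[Section~3]{Kapovich}. Using this metric to preserve geodesic objects away from the cusp is a known idea; see \cite{Bart} for totally geodesic surfaces. So no novelty is claimed for Lemma~\ref{lem:cusp}, but we include its proof together with the construction of the metric.

\section{Splitting the knot group along tori}

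This section fixes notation and states the classical results that we use.

\subsection{The outermost piece}

We can write $E(K) = X \cup E_1 \cup \dots \cup E_s$ with $s \ge 0$. Here the $E_j$ are disjoint knot exteriors, the tori $T_j = \partial E_j = X \cap E_j$ are incompressible in $E(K)$, and $\partial X = T_0 \cup T_1 \cup \dots \cup T_s$ with $T_0 = \partial E(K)$. By the torus decomposition of knot exteriors \cite{JS} and hyperbolization \cite{Thurston} (see \cite{Budney} for an account), we may choose $X$ as follows.

\begin{itemize}
\item[(H)] If $K$ is prime and not cabled, the interior of $X$ has a complete hyperbolic metric of finite volume.
\item[(S)] Otherwise $X$ is Seifert fibered. Its base is a disk with two cone points of coprime orders (torus knots), an annulus with one cone point (other cabled knots), or a pair of pants (composite knots, split into two summands). A regular fiber on $T_0$ has slope $pq$ for a $(p,q)$--cable and is a meridian for a composite knot.
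\end{itemize}

Choose base paths, and put $A = \pi_1(X)$, $B_j = \pi_1(E_j)$ and $P_j = \pi_1(T_j)$. These are subgroups of $G(K)$. Let $X(r)$ be the result of $r$--Dehn filling $X$ along $T_0$, and put $A_r = \pi_1(X(r)) = A/\ncl{\gamma_r}$.

Let $O$ be the interior of $X$ in case (H), and the interior of its base orbifold in case (S). The latter has negative Euler characteristic. So in both cases $O = \HH^k/\Gamma$ is orientable and of finite volume, with $k = 3$ or $2$, and its cusps correspond to $T_0, \dots, T_s$. We write
\[
A \to \Gamma, \qquad u \mapsto \bar u
\]
for the natural epimorphism. In case (H) it is an isomorphism. In case (S) its kernel is generated by the regular fiber $t$, which is central in $A$.

In case (S), $\|r\|$ is the intersection number of $r$ with the fiber. Hence, for a fixed basis $c, t$ of $P_0$,
\begin{equation}
\label{eq:slope}
\gamma_r = c^{\pm\|r\|}\, t^{e} \quad \text{for some } e \in \mathbb{Z}.
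\end{equation}
For this case we also need two facts from \cite[Theorem~2.3 and Lemma~3.2]{Scott}.

\begin{itemize}
\item[(F1)] An orientable $2$--orbifold without boundary is covered by a surface, unless it is a sphere with at most two cone points.
\item[(F2)] A regular fiber has infinite order in the fundamental group of a Seifert fibered space, unless that space is covered by $S^3$.
\end{itemize}

\subsection{Reduced products}

By van Kampen's theorem, $G(K)$ is obtained from $A$ by amalgamating $B_j$ along $P_j$ for $1 \le j \le s$. Consider a product
\[
a_0 b_1 a_1 \cdots b_\ell a_\ell, \qquad a_i \in A,\quad b_i \in B_{j(i)}.
\]
We call it \emph{reduced} if
\begin{itemize}
\item[(R1)] $b_i \notin P_{j(i)}$ for $1 \le i \le \ell$;
\item[(R2)] $a_i \notin P_{j(i)}$ whenever $0 < i < \ell$ and $j(i) = j(i+1)$;
\item[(R3)] $a_0 \ne 1$ if $\ell = 0$.
\end{itemize}
Every $g \ne 1$ is a reduced product. Indeed, take an expression with $\ell$ minimal: a failure of (R1) or (R2) would allow us to merge three consecutive factors. The converse is the normal form theorem.

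\begin{theorem}[{\cite[I.5.2, Corollary~3]{Serre}}]
\label{thm:Serre}
Let $A$, $B_j$, $P_j$ $(1 \le j \le s)$ be any groups, with injections of $P_j$ into $A$ and into $B_j$. Then every reduced product is non-trivial in the resulting amalgam.
\end{theorem}

\section{Dehn fillings of the outermost piece}

\subsection{Filling a cusp}

A \emph{cusp neighborhood} in $O$ will mean a closed neighborhood $C$ of one cusp whose preimage in $\HH^k$ is a disjoint union of horoballs. The \emph{length} of $\gamma \in \pi_1(C) \subset \Gamma$ on $\partial C$ is its Euclidean translation length on the corresponding horosphere. We write $[z,w]$ for the geodesic segment in $\HH^k$ from $z$ to $w$, parametrized by $[0,1]$.

\begin{lemma}
\label{lem:cusp}
Let $C \subset O$ be a cusp neighborhood, let $U \subset \HH^k$ be the preimage of $O - C$, and let $o \in U$ have trivial stabilizer in $\Gamma$. Suppose that $\gamma \in \pi_1(C)$ has length $L > 2\pi$ on $\partial C$, and that $\gamma$ is primitive if $k = 3$. Then the quotient map $\psi \colon \Gamma \to \Gamma/\ncl{\gamma}$ is injective on
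\[
\{ u \in \Gamma \mid [o, uo] \subset U \}.
\]
\end{lemma}

\begin{proof}
We first construct the Gromov--Thurston metric; when $k = 2$, ignore $y$ and $h$ throughout. Fix $R$ with $1 < R < L/(2\pi)$. Identify $C$ with $(-\infty, R] \times \partial C$, with metric $d\rho^2 + e^{2(\rho - R)}(dx^2 + dy^2)$, so that $\gamma$ is the translation by $L$ in the $x$--direction. Choose smooth convex functions $f, h$ on $[0,R]$ with
\[
f = 2\pi\rho/L,\quad h = 1/2 \quad \text{near } 0, \qquad\qquad f = h = e^{\rho - R} \quad \text{near } R.
\]
They exist because the mean slope of each lies strictly between its prescribed end slopes: $2\pi/L < 1/R < 1$ and $0 < 1/(2R) < 1$. Give $(0,R] \times \partial C$ the metric
\[
d\rho^2 + f(\rho)^2 dx^2 + h(\rho)^2 dy^2.
\]
Its sectional curvatures are convex combinations of $-f''/f$, $-h''/h$ and $-f'h'/(fh)$, so they are non-positive. Near $\rho = 0$ it is the Euclidean metric $d\rho^2 + \rho^2 d\theta^2 + dy^2/4$, where $\theta = 2\pi x/L$, and $\gamma$ makes one full turn about the axis. Its completion is therefore a Riemannian solid torus with meridian $\gamma$ if $k = 3$, and a disk with a cone point of order $[\pi_1(C) : \langle\gamma\rangle]$ if $k = 2$.

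Replace $C$ by this completion. We obtain a complete, non-positively curved $3$--manifold or $2$--orbifold $O'$ with fundamental group $\Gamma/\ncl{\gamma}$. Its universal cover $Y$ is a manifold. For $k = 2$ this follows from (F1), whose exceptions have positive Euler characteristic and are excluded by the Gauss--Bonnet formula. By the Cartan--Hadamard theorem, any two points of $Y$ are joined by exactly one geodesic.

The set $U$ is the complement of a locally finite family of disjoint horoballs, so it is simply connected. Hence the inclusion $O - C \to O'$ lifts to a local isometry $\phi \colon U \to Y$ with $\phi(uz) = \psi(u)\phi(z)$. Suppose that $[o,uo]$ and $[o,vo]$ lie in $U$ and that $\psi(u) = \psi(v)$. Their images under $\phi$ are geodesics with the same endpoints, so these images coincide. Thus $[o,uo]$ and $[o,vo]$ have the same initial velocity. It follows that $uo = vo$, and so $u = v$.
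\end{proof}

\subsection{Injectivity after long fillings}

\begin{proposition}
\label{prop:injective}
Let $F \subset A$ be finite. If $\|r\|$ is sufficiently large, then $A \to A_r$ is injective on the set
$W = F \cup P_1 \cup \dots \cup P_s$.
\end{proposition}

\begin{proof}
Choose disjoint cusp neighborhoods $C_0, \dots, C_s$ in $O$ corresponding to $T_0, \dots, T_s$. Let $U_0 \subset \HH^k$ be the preimage of $O - C_0$, and pick $o \in U_0$ with trivial stabilizer. For $1 \le j \le s$, let $H_j \subset U_0$ be the horoball over $C_j$ preserved by the image of $P_j$. Take $D > 0$ larger than the finitely many distances
\[
d(o, \bar u o) \quad (u \in F), \qquad\qquad d(o, H_j) \quad (1 \le j \le s).
\]
Let $C \subset C_0$ be the cusp neighborhood consisting of the points at distance at least $D$ from $\partial C_0$. The preimage $U$ of $O - C$ is the open $D$--neighborhood of $U_0$.

We claim that $[o, \bar u o] \subset U$ for every $u \in W$. If $u \in F$, the segment starts in $U_0$ and is shorter than $D$. If $u \in P_j$ with $j \ge 1$, both of its endpoints lie in the open $D$--neighborhood of $H_j$. This neighborhood is contained in $U$, and it is convex, being an open horoball. The claim follows.

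The length of $\bar\gamma_r$ on $\partial C$ tends to infinity with $\|r\|$. In case (H) this holds because $\bar\mu$ and $\bar\lambda$ are linearly independent translations, and in case (S) because $\bar\gamma_r = \bar c^{\,\pm\|r\|}$ by \eqref{eq:slope}. Let $\|r\| \ge 7$ be so large that this length exceeds $2\pi$.

Suppose that $u, v \in W$ have the same image in $A_r$. Then $\bar u$ and $\bar v$ have the same image in $\Gamma/\ncl{\bar\gamma_r}$, so $\bar u = \bar v$ by Lemma~\ref{lem:cusp}. In case (H) this says that $u = v$.

In case (S) it says that $u^{-1}v$ is a power of $t$. The fibration extends over $X(r)$, with a new exceptional fiber of index $\|r\|$. Either $X(r)$ has boundary, or $K$ is a torus knot and the base of $X(r)$ is hyperbolic, since $\frac12 + \frac13 + \frac17 < 1$. So $X(r)$ is not covered by $S^3$, and $t$ has infinite order in $A_r$ by (F2). As $u^{-1}v$ is trivial in $A_r$, we again get $u = v$.
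\end{proof}

\section{Proofs of Theorems~\ref{thm:prime}, \ref{thm:1/n} and \ref{thm:main}}

\subsection{Proof of Theorem~\ref{thm:main}}

(1) Write $g$ as a reduced product $a_0 b_1 a_1 \cdots b_\ell a_\ell$. By Proposition~\ref{prop:injective}, for all sufficiently large $\|r\|$ the map $A \to A_r$, $a \mapsto a'$, is injective on
\[
\{1, a_0, \dots, a_\ell\} \cup P_1 \cup \dots \cup P_s.
\]
In particular $P_1, \dots, P_s$ inject into $A_r$. Since $K(r) = X(r) \cup E_1 \cup \dots \cup E_s$, the group $\pi_1(K(r))$ is obtained from $A_r$ by amalgamating each $B_j$ along $P_j$. The same injectivity shows that $a_i'$ lies in the image of $P_j$ $(1 \le j \le s)$ only if $a_i \in P_j$, and that $a_0' = 1$ only if $a_0 = 1$. Hence
\[
p_r(g) = a_0' b_1 a_1' \cdots b_\ell a_\ell'
\]
is again a reduced product, and it is non-trivial by Theorem~\ref{thm:Serre}.

\medskip

(2) We are in case (S). The element $\bar c^{\,N!}$ is parabolic, and the lattice $\Gamma$ fixes no point at infinity. Choose $a \in A$ such that $\bar a$ moves the fixed point of $\bar c^{\,N!}$. Then $g = [a, c^{N!}]$ is non-trivial in $A \subset G(K)$. If $1 \le \|r\| \le N$, then by \eqref{eq:slope} the element $c^{N!}$ becomes a power of the central element $t$ in $A_r$. So $g$ is trivial in $A_r$, and therefore in $\pi_1(K(r))$. \qed

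\subsection{Proof of Theorem~\ref{thm:prime}}

If $K$ is prime and not cabled, only finitely many slopes have size less than $N_g$, so Theorem~\ref{thm:main}(1) gives the required finiteness. Otherwise infinitely many slopes have size $1$: the slopes $(pqn+1)/n$ for a $(p,q)$--cable, and the integers for a composite knot. By Theorem~\ref{thm:main}(2), one non-trivial element is killed by all of them. \qed

\subsection{Proof of Theorem~\ref{thm:1/n}}

A $(p,q)$--cable has $|pq| \ge 2$, so $\|1/n\| \ge |n|$ for every non-trivial knot. By Theorem~\ref{thm:main}(1) we may take $N_F = \max\{N_g \mid g \in F\}$, and the conclusion holds whenever $|n| \ge N_F$. \qed

\end{document}
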